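\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}

\begin{document}

\title{On the minimal genus theorems of Stipsicz and Szab\'o}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give short proofs of two theorems of Stipsicz and Szab\'o on the
  minimal genus function. For their homology $S^2\times S^2$'s, a single
  congruence replaces the computation of the Seiberg-Witten invariants.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a smooth, closed, oriented four-manifold. For
$\alpha \in H_2(X;\Z )$, write $g_X(\alpha )$ for the least genus of a
smoothly embedded, closed, connected, oriented surface in the class
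$\alpha$. Following \cite{SS}, we call the genus functions $g_X$ and $g_Y$
\emph{equivalent} if $g_X=g_Y\circ f$ for some isomorphism
$f\colon H_2(X;\Z )\to H_2(Y;\Z )$ of intersection forms.

Complete descriptions of $g_X$ are rare. Kronheimer and Mrowka \cite{KrMr}
gave one for $\CP ^2$, and Ruberman \cite{Ruber} for the two
$S^2$-bundles over $S^2$. Stipsicz and Szab\'o added the manifolds $X_n$
($n\geq 1$) of Fintushel, Park and Stern \cite{FPS}. These are obtained from
a product of two genus 2 surfaces by seven Luttinger surgeries and one torus
surgery with coefficient $n$. They have the homology and intersection form
of $S^2\times S^2$, although they are now known to be
aspherical \cite{Baykur}. Our main purpose is to simplify the proof of the
following result.

\begin{thm}[Stipsicz-Szab\'o, \cite{SS}]\label{thm:main}
  Let $n\geq 1$, and let $x,y$ be a basis of $H_2(X_n;\Z )$ with
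  $x^2=y^2=0$ and $x\cdot y=1$. For all $(a,b)\neq (0,0)$,
  \[
  g_{X_n}(ax+by)=(\vert a\vert +1)(\vert b\vert +1).
  \]
  Consequently the genus functions of the $X_n$ are all equivalent.
\end{thm}

The substance of the theorem is the lower bound. In \cite{SS} it is deduced
for $X_1$ from the Symplectic Thom Conjecture. For the other $X_n$, the
Seiberg-Witten invariant of the product is followed through all eight
surgeries, by a method used in \cite[Section~3]{FPS}. Each step needs the
surgery formula of \cite{MMSz} and a vanishing argument for an auxiliary
manifold. The basic classes are then listed, and an orientation reversing
map is constructed to deal with $-X_n$. The closest argument to ours that we
know is in \cite{Pencils}, and concerns a different family. There the surgery
formula is applied once, its two terms are evaluated using Taubes' theorems,
and a further symplectic filling determines their relative sign.

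Our observation is that the invariant of $X_n$ need not be computed, since
the adjunction inequality only requires it to be nonzero. Taking the last
coefficient to be $-1$ gives a symplectic manifold $X_{-1}$, and $X_n$ is the
result of $\frac{1}{n+1}$-surgery on a nullhomologous torus in $X_{-1}$. Hence
\[
SW_{X_n}(-2x-2y)\equiv \pm 1 \pmod{n+1},
\]
which suffices. The second term of the surgery formula is never evaluated,
and no signs are compared. We need no induction, vanishing argument or list
of basic classes, and we do not use the Symplectic Thom Conjecture. All
$n\geq 1$ and both orientations are treated at once. The argument does not
give the exact value $\pm n$ of the invariant, which is found in \cite{SS}
but is not part of Theorem~\ref{thm:main}.

We also give a direct proof of the other principal result of \cite{SS}. Let
$E(n)$ be the simply connected, relatively minimal elliptic surface with
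Euler characteristic $12n$ and no multiple fibers. Let $E(n)_K$ be obtained
from it by knot surgery \cite{FSknots} along a regular fiber, using the knot
$K$.

\begin{thm}[Stipsicz-Szab\'o, \cite{SS}]\label{thm:elliptic}
  Fix $n\geq 2$, and let $K_m$ be the $(2,2m+1)$ torus knot. The manifolds
  $E(n)_{K_m}$ ($m\geq 0$), which are all homeomorphic to $E(n)$, have
  pairwise inequivalent genus functions.
\end{thm}

\subsection{Tools used in the proofs}
We quote three general results of Seiberg-Witten theory, all of which also
underlie the proofs in \cite{SS}. In this subsection $H_1(X;\Z )=0$ and
$b_2^+(X)\geq 1$. A spin$^c$ structure is then determined by the Poincar\'e
dual of its first Chern class, a characteristic element $k\in H_2(X;\Z )$.
We write $SW_X(k)\in \Z$ for its invariant, and call $k$ a \emph{basic class}
if $SW_X(k)\neq 0$.

When $b_2^+(X)=1$ we consider only classes with $k^2>0$, and we use small
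perturbations. Such a class is not orthogonal to any class of positive
square, so the invariant is independent of the metric. In the convention
of \cite{OSz}, the two chambers are labelled by the components of the cone
$\{ h\neq 0\mid h^2\geq 0\}$, and ours is labelled by the component
containing $-k$.

\begin{thm}[Taubes, \cite{Taubes}]\label{thm:Taubes}
  Let $b_2^+(X)=1$, and let $\omega$ be a symplectic form on $X$ whose
  canonical class $K_\omega \in H_2(X;\Z )$ satisfies $K_\omega ^2>0$ and
  $\langle [\omega ],K_\omega \rangle >0$. Then $SW_X(-K_\omega )=\pm 1$.
\end{thm}

Taubes' chamber is labelled by the component containing the dual of
$[\omega ]$. The two inequalities say that $K_\omega$ lies in this component,
so his chamber agrees with ours.

\begin{thm}[Morgan-Mrowka-Szab\'o, \cite{MMSz}]\label{thm:MMS}
  Let $\Lambda \subset X$ be a nullhomologous torus with exterior $M$ and
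  meridian $\mu _\Lambda$. Let $\ell \subset \partial M$ be a push-off of an
  essential simple closed curve on $\Lambda$, and suppose that $\ell$ is
  nullhomologous in $M$. For $r\geq 1$, form $X'=M\cup (T^2\times D^2)$ by
  gluing $\partial D^2$ to a curve in the class $\mu _\Lambda +r\ell$. If the
  characteristic classes $k\in H_2(X;\Z )$ and $k'\in H_2(X';\Z )$ are
  represented by the same cycle in $M$, then
  \[
  SW_{X'}(k')\equiv \pm SW_X(k) \pmod r .
  \]
\end{thm}

More precisely, for compatible homology orientations, $SW_{X'}(k')-SW_X(k)$
is $r$ times a finite sum of Seiberg-Witten invariants of the filling along
$\ell$. This form of the formula, including the matching of chambers when
$b_2^+=1$, can be found in \cite[proof of Theorem~1]{FPS}.

\begin{thm}[Adjunction inequality, \cite{KrMr, MSzT}]\label{thm:adj}
  Let $k$ be a basic class of $X$. If a nonzero class $\alpha$ with
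  $\alpha ^2\geq 0$ is represented by a connected embedded surface of genus
  $g>0$, then
  \[
  2g-2\geq \alpha ^2+\vert k\cdot \alpha \vert .
  \]
\end{thm}

For a statement with explicit chambers see \cite[Theorem~1.1]{OSz}. When
$b_2^+=1$, it is applied to whichever of $\pm \alpha$ lies in the same
component of the cone as $-k$.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:s2s2}, and
Theorem~\ref{thm:elliptic} in Section~\ref{sec:elliptic}. The two sections
are independent.

\section{Homology $S^2\times S^2$'s}
\label{sec:s2s2}

Surgery on a torus with trivial normal bundle replaces a tubular
neighbourhood by $T^2\times D^2$. It is specified by its \emph{slope}, the
class, up to sign, of the curve to which $\partial D^2$ is glued. Suppose
that the torus is Lagrangian, that $\mu$ is its meridian, and that $\lambda$
is the Lagrangian push-off of an essential simple closed curve on it. Then
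\emph{both} slopes $\lambda +\mu$ and $\lambda -\mu$ define Luttinger
surgeries. In each case the new manifold has a symplectic form which agrees
with the old one away from the neighbourhood \cite{ADK, Lut}.

\subsection{The construction}
We recall the manifolds of \cite[Section~4]{FPS}. Let $\Sigma$ and $\Sigma '$
be genus 2 surfaces with standard systems of curves $a_1,b_1,a_2,b_2$ and
$c_1,d_1,c_2,d_2$. Using suitable parallel copies of these curves, one
obtains eight disjoint tori $T_1,\ldots ,T_8\subset \Sigma \times \Sigma '$,
each with a chosen curve:
\begin{gather*}
(a_1\times c_1,a_1),\quad (b_1\times c_1,b_1),\quad
(a_2\times c_2,a_2),\quad (b_2\times c_2,b_2),\\
(a_2\times c_1,c_1),\quad (a_2\times d_1,d_1),\quad
(a_1\times c_2,c_2),\quad (a_1\times d_2,d_2).
\end{gather*}
Let $W$ be the exterior of these tori. Fix an oriented meridian $\mu _i$ of
$T_i$, and let $\lambda _i\subset \partial W$ be the push-off of the chosen
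curve in the product framing. For $n\in \Z$, define $X_n$ by the slopes
\[
\lambda _1\pm \mu _1,\quad \ldots ,\quad \lambda _7\pm \mu _7,
\quad \lambda _8+n\mu _8 .
\]
The seven signs are fixed as in \cite{FPS}; their values will not matter.

The classes $[T_i]$ are distinct members of the K\"unneth basis of
$H_2(\Sigma \times \Sigma ';\Z )$. So for each $i$ some class has
intersection number 1 with $T_i$ and 0 with the other tori, and therefore
$\mu _i$ is nullhomologous in $W$. It follows that
$H_1(W;\Z )\cong H_1(\Sigma \times \Sigma ';\Z )$, with basis
$\lambda _1,\ldots ,\lambda _8$. The surgeries kill this basis, so
$H_1(X_n;\Z )=0$ for every $n\in \Z$. Since $\chi (X_n)=4$, we have
$H_2(X_n;\Z )\cong \Z ^2$.

Choose small closed disks $D\subset \Sigma$ and $D'\subset \Sigma '$ away
from all the curves, with centers $p$ and $q$. Then $\Sigma \times D'$ and
$D\times \Sigma '$ lie in the interior of $W$. Now orient $\Sigma$ and
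$\Sigma '$ \emph{arbitrarily}, and give $X_n$ the orientation extending the
product orientation of $W$. The classes
\[
x=[\Sigma \times \{ q\} ],\qquad y=[\{ p\} \times \Sigma ']
\]
satisfy $x^2=y^2=0$ and $x\cdot y=1$, so they form a basis of
$H_2(X_n;\Z )$.

\begin{prop}\label{prop:congruence}
  For every $n\geq 1$ and every choice of orientations of $\Sigma$ and
  $\Sigma '$, the class $-2x-2y$ is a basic class of $X_n$.
\end{prop}
\begin{proof}
  Take the sum of positive area forms on the two factors. The $T_i$ are
  Lagrangian for this form, and their product framings are the Lagrangian
  ones. All eight surgeries defining $X_{-1}$ are thus Luttinger surgeries.
  So $X_{-1}$ has a symplectic form $\omega$ for which $x$ and $y$ are
  represented by symplectic surfaces of genus 2. The adjunction formula gives
  $K_\omega \cdot x=K_\omega \cdot y=2$, that is, $K_\omega =2x+2y$. This
  class has positive square and positive area, so
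  $SW_{X_{-1}}(-2x-2y)=\pm 1$ by Theorem~\ref{thm:Taubes}.

  Let $\Lambda \subset X_{-1}$ be the core torus of the last surgery. It is
  disjoint from the surfaces representing $x$ and $y$, hence nullhomologous.
  Its meridian is $\mu _\Lambda =\lambda _8-\mu _8$. The pair
  $\mu _\Lambda ,\mu _8$ is part of a basis for the first homology of the
  boundary three-torus, so $\mu _8$ is a push-off of an essential simple
  closed curve on $\Lambda$. We have seen that $\mu _8$ is nullhomologous in
  $W$. The last slope of $X_n$ is
  \[
  \lambda _8+n\mu _8=\mu _\Lambda +(n+1)\mu _8,
  \]
  and the characteristic class $-2x-2y$ is represented in both manifolds by
  the same cycle in $W$. Theorem~\ref{thm:MMS} now gives
  \[
  SW_{X_n}(-2x-2y)\equiv \pm 1\pmod{n+1}.
  \]
  As $n+1\geq 2$, this integer is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The only primitive classes of square zero are $\pm x$ and $\pm y$, so it is
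  enough to use the basis above. Let $\alpha =ax+by\neq 0$. Reversing the
  orientation of a factor negates $x$ or $y$, and $g_{X_n}(\alpha )$ does not
  depend on the orientation of $X_n$. We may therefore orient the factors so
  that $a,b\geq 0$.

  By Proposition~\ref{prop:congruence} and Theorem~\ref{thm:adj}, a
  representative of $\alpha$ of genus $g>0$ satisfies
  \[
  2g-2\geq 2ab+2a+2b,\qquad \text{that is,}\qquad g\geq (a+1)(b+1).
  \]
  In particular no torus represents $\alpha$. Neither does a sphere, since
  we could add a trivial handle to it.

  The bound is attained by the surfaces used in \cite{SS}. If $a,b>0$, take
  $a$ parallel copies of $\Sigma \times \{ q\}$ and $b$ parallel copies of
  $\{ p\} \times \Sigma '$, and resolve the $ab$ intersection points. The
  result is connected and has Euler characteristic $-2a-2b-2ab$, so its genus
  is $(a+1)(b+1)$. If $b=0$, identify $D'$ with the unit disk in $\mathbb C$
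  and choose a smooth map $u\colon \Sigma \to S^1$ which is onto on $\pi _1$.
  The embedded surface
  \[
  \{ (w,z)\in \Sigma \times D'\mid z^a=u(w)\}
  \]
  is a connected $a$-fold cover of $\Sigma$. It represents $ax$ and has genus
  $a+1$. The case $a=0$ is symmetric.
\end{proof}

\begin{rem}
  The surgery formula is applied in \cite{FPS} with $X_1$ as the starting
  point. This gives a congruence modulo $n-1$, which says nothing about
  $X_2$. Starting from $X_{-1}$ is what makes one argument work for the whole
  family.
\end{rem}

\section{Elliptic surfaces}
\label{sec:elliptic}

The proof of Theorem~\ref{thm:elliptic} in \cite{SS} goes through a
lexicographic minimum over orthogonal sequences of classes of positive
square. We instead test a supposed equivalence on one basis. The idea of
comparing genus functions through adjunction bounds on a basis appears in
the work of Yasui \cite{Yasui}.

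Write $Y_m=E(n)_{K_m}$, and let $F$ be the class of the fiber. By Fintushel
and Stern \cite{FSknots}, $Y_m$ is homeomorphic to $E(n)$, its basic classes
are multiples of $F$, and
\[
\sum _j SW_{Y_m}(jF)\, t^j=\pm (t-t^{-1})^{n-2}\Delta _{K_m}(t^2).
\]
The symmetrized Alexander polynomial $\Delta _{K_m}(t)$ has leading term
$t^m$, so $(n-2+2m)F$ is a basic class.

We next describe the basis. The complement of the nucleus in $E(n)$ is the
Milnor fiber of the Brieskorn singularity $(2,3,6n-1)$; see
\cite[Sections~3.1 and~7.3]{GS}. Its intersection form is unimodular, with a
basis $L_1,\ldots ,L_{12n-4}$ represented by embedded spheres of square $-2$.
The knot surgery takes place inside the nucleus, so these spheres survive in
$Y_m$.

As in \cite{SS}, we cap off the punctured section with a genus $m$ Seifert
surface of $K_m$. The closed surface obtained still has square $-n$, because
the Seifert surface, like the disk it replaces, is displaced from itself by
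translation along a circle factor. Adding $n$ fibers and resolving the
intersections gives a surface of genus $m+n$. Its class $A$ satisfies
$A^2=n$ and $A\cdot F=1$. Both $A$ and $F$ are orthogonal to the $L_i$. The
$12n-2$ classes $F,A,L_1,\ldots ,L_{12n-4}$ therefore have a nonsingular
intersection matrix, and form a basis of $H_2(Y_m;\Q )$.

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
  Suppose that $m<m'$ and that $f\colon H_2(Y_m;\Z )\to H_2(Y_{m'};\Z )$ is an
  equivalence of genus functions. Let $F'$ be the fiber class of $Y_{m'}$,
  and consider the nonzero basic class $k=(n-2+2m')F'$. We show that $k$ is
  orthogonal to the image of our basis, which is impossible.

  The classes $f(F)$ and $f(A)$ have representatives of genus 1 and $m+n$,
  after adding trivial handles if necessary. Theorem~\ref{thm:adj} gives
  $k\cdot f(F)=0$ and
  \[
  \vert k\cdot f(A)\vert \leq 2(m+n)-2-n<n-2+2m'.
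  \]
  Since $k$ is divisible by $n-2+2m'$, this forces $k\cdot f(A)=0$.

  Finally, each $L=f(L_i)$ is represented by a sphere of square $-2$. The
  Dehn twist in this sphere is an orientation preserving diffeomorphism
  taking $k$ to $k+(k\cdot L)L$. This class is again basic, hence a multiple
  of $F'$. As $L^2\neq 0=(F')^2$, the classes $L$ and $F'$ are linearly
  independent, and so $k\cdot L=0$.
\end{proof}

\end{document}
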